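# Dirichlet–Neumann resolvent differences for rough boundaries and measurable coefficients: sharp bounds, Weyl law and trace formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** For smooth boundaries and smooth principal coefficients, Alpay and Behrndt proved Krein formulas, Schatten class bounds and planar trace formulas for two pairs of elliptic operators. We determine the exact order of the singular values for both pairs, for all positive powers of the resolvents, with bounded measurable coefficients and possibly fractal boundaries. The order is given by the covering numbers of the boundary. We prove Weyl asymptotics for a class of rectifiable boundaries containing all Lipschitz boundaries, assuming only that the coefficients have one-sided boundary traces. The trace formulas are extended to rough settings in every dimension.

## 1. Background and results

### 1.1. Previous work

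The main elliptic theorems of Alpay and Behrndt [AB, Theorems 3.4 and 4.4] concern the Dirichlet–Neumann pair and the coupling across a hypersurface. They identify the Dirichlet-to-Neumann map as a generalized Q-function, give a Krein formula, and place the resolvent difference in the Schatten class $\mathfrak S_p$ for integers $p>(n-1)/2$. A trace formula follows for $n=2$. These are the theorems we improve. The abstract theory of [AB] was developed further in [DHM].

The strongest earlier results known to me are the following.

- Birman [Bi] proved $s_k=O(k^{-2/(n-1)})$ for the Dirichlet–Neumann resolvent difference. In the smooth case, asymptotics are due to Birman–Solomyak [BS] and Grubb [G1], the latter including integer powers. Suslina [Su] treated piecewise smooth boundaries.
- Grubb [G2] proved asymptotics for the first power with coefficients in $W^1_q$, $q>n$, and boundaries of class $B^{3/2}_{p,2}$, which includes $C^{3/2+\varepsilon}$. She also allows non-selfadjoint operators, which we do not consider.
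- Behrndt–Langer–Lotoreichik [BLL] proved trace formulas for integer powers $m>(n-1)/2$, with smooth boundary and coefficients.
- Krein formulas are known on nonsmooth domains [GM] and for abstract pairs of forms [Po].

On Lipschitz boundaries, asymptotics are known for related but different quantities: Steklov eigenvalues [R1], Robin–Robin and $\delta$-interaction resolvent differences [R2], and heat traces and Riesz means [Br, FL]. The paper [R2] also gives sharp estimates for perturbations of smooth operators by fractal measures.

### 1.2. Setting

Let $n\ge2$. Let $\Omega\subset\mathbb R^n$ be open, with nonempty compact boundary $\Sigma$ of Lebesgue measure zero. We treat two cases together:

- **Case I (Dirichlet–Neumann):** $U=\Omega$.
- **Case II (coupling):** $U=\mathbb R^n$.

Let $A$ be a measurable Hermitian matrix function on $U$ with $\Lambda^{-1}\le A\le\Lambda$ on $\mathbb C^n$. For real coefficients this is the ellipticity condition of [AB]. Let $q\in L^\infty(U)$ be real. After shifting the spectral parameter, we assume $q\ge1$. The form
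$$\mathfrak a[u,v]=\int_U\langle A\nabla u,\nabla v\rangle+qu\bar v$$
on $V_1=H^1(U)$ and on $V_0=H^1_0(U\setminus\Sigma)$ defines selfadjoint operators $H_1,H_0\ge1$ in $L^2(U)$. These are the two pairs of [AB]. Put
$$G_s=H_1^{-s}-H_0^{-s},\qquad s>0.$$

Our standing assumption is Nash's inequality:
$$\|u\|_{L^2}^{2+4/n}\le C\|u\|_{H^1}^2\|u\|_{L^1}^{4/n},\qquad u\in H^1(U)\cap L^1(U).\tag{N}$$
It is automatic in Case II. In Case I it follows from the embedding $W^{1,1}(\Omega)\subset L^{n/(n-1)}(\Omega)$. It therefore holds for interior and exterior Lipschitz domains and for bounded John domains.

Write $s_k(X)$ for singular values and $N(t;X)$ for the rank of $1_{(t,\infty)}(|X|)$. Let $M(r)$ be the least number of balls of radius $r$, centred on $\Sigma$, that cover $\Sigma$.

### 1.3. The exact order

For lower bounds the Dirichlet condition must be felt at every scale. We use the following condition: for all $x\in\Sigma$, $0<r\le r_0$ and $v\in C_c^\infty(\mathbb R^n\setminus\Sigma)$,
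$$\int_{B(x,r)}|v|^2\le Cr^2\int_{B(x,r)}|\nabla v|^2 .\tag{P}$$
It follows from uniform capacity density of $\Sigma$ [Ma]. In particular it holds if $\Sigma$ is Ahlfors $d$-regular with $d>n-2$, or is a nondegenerate planar continuum.

**Theorem 1.** Let $s>0$.

(a) For every $\varepsilon>0$ there is $C$ such that
$$N(h^{2s};G_s)\le C\sup_{h\le r\le1}(r/h)^\varepsilon M(r),\qquad 0<h\le1.$$
In particular, $M(r)=O(r^{-d})$ with $d>0$ implies $s_k(G_s)=O(k^{-2s/d})$.

(b) If (P) holds, then for all small $h$,
$$cM(h)\le N(h^{2s};G_s)\le CM(h).$$
Consequently, for every $p>0$, $G_s\in\mathfrak S_p$ if and only if $\int_0^1M(r)r^{2sp-1}\,dr<\infty$.

For example, on the von Koch snowflake $s_k(G_1)\asymp k^{-\log3/\log2}$, for every admissible $A$.

### 1.4. The Weyl law

Let $\sigma=\mathcal H^{n-1}|_\Sigma$, $\Omega_+=\Omega$ and $\Omega_-=U\setminus\overline\Omega$. In Case I, all objects with subscript $-$ are omitted. We use two conditions.

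**(R)** The measure $\sigma$ is finite, $\sigma(B(x,r))\ge cr^{n-1}$ for $x\in\Sigma$ and $r\le1$, and $\sigma$-almost every point lies in the reduced boundary of $\Omega$.

**(T)** For $\sigma$-almost every $x$ there are matrices $A_\pm(x)$ such that
$$r^{-n}\int_{B(x,r)\cap\Omega_\pm}|A-A_\pm(x)|\to0\qquad(r\to0).$$

Condition (R) holds for Lipschitz domains and for the interior of any rectifiable planar Jordan curve (see [ACMM]). Under (R), condition (T) holds if $A$ is continuous up to $\Sigma$ from each side, or is $BV$ in a neighbourhood of $\Sigma$ [AFP, Theorem 3.77].

Let $\nu=\nu(x)$ be the inner unit normal. Put $J=(0,\infty)$ in Case I and $J=\mathbb R$ in Case II. For $0\ne\xi\in\nu^\perp$, define $H_1(x,\xi)$ and $H_0(x,\xi)$ in $L^2(J)$ by the form
$$\int_J\big\langle A_{\operatorname{sgn}t}(x)(i\xi w+\nu w'),\,i\xi w+\nu w'\big\rangle\,dt$$
on $H^1(J)$ and on $\{w\in H^1(J):w(0)=0\}$, respectively. Set
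$$G_s(x,\xi)=H_1(x,\xi)^{-s}-H_0(x,\xi)^{-s},\qquad d\mu=(2\pi)^{1-n}\,d\xi\,d\sigma(x).$$

**Theorem 2.** Assume (R) and (T). For every $s>0$, the number $W_s=\int N(1;G_s(x,\xi))\,d\mu$ is finite and positive, and
$$s_k(G_s)\sim (W_s/k)^{2s/(n-1)}\qquad(k\to\infty).$$
If $A_+$ is real, and in Case II also $A_-=A_+$, then
$$W_1=\frac{\omega_{n-1}}{(8\pi^2)^{(n-1)/2}}\int_\Sigma\left(\frac{\langle A_+\nu,\nu\rangle}{\det A_+}\right)^{1/2}d\sigma,\tag{1}$$
where $\omega_{n-1}$ is the volume of the unit ball in $\mathbb R^{n-1}$.

For instance, for the Laplacian and the coupling across **any rectifiable Jordan curve**,
$$s_k(G_1)\sim\frac{\operatorname{length}(\Sigma)^2}{2\pi^2k^2}.$$
Condition (T) cannot be dropped, even for a ball (§4.5).

For integers $m\ge1$ and $\lambda\in\rho(H_0)\cap\rho(H_1)$, Theorems 1 and 2 also hold with $G_m$ replaced by $(H_1-\lambda)^{-m}-(H_0-\lambda)^{-m}$ (§4.6).

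### 1.5. Trace formulas

A rough boundary need not carry a useful space $L^2(\Sigma)$. We use the trace space $V_1/V_0$, realized as
$$\mathcal G=\{g\in V_1:\mathfrak a[g,v]=0\text{ for all }v\in V_0\}$$
with inner product $\mathfrak a$. For Lipschitz boundaries this is $H^{1/2}(\Sigma)$ with an equivalent norm.

Let $\Gamma:\mathcal G\to L^2(U)$ be the inclusion. For $\lambda\in\rho(H_0)$ put
$$\Gamma(\lambda)=\big(I+\lambda(H_0-\lambda)^{-1}\big)\Gamma,\qquad Q(\lambda)=-I+\lambda\Gamma^*\Gamma(\lambda).$$
Then $u=\Gamma(\lambda)g$ is the weak solution at energy $\lambda$ with $u-g\in V_0$, and
$$\mathfrak a[Q(\lambda)g,g']=-\mathfrak a[u,g']+\lambda(u,g'),\qquad g'\in\mathcal G.$$
So $Q$ is the weak Dirichlet-to-Neumann map, with the sign convention of [AB].

**Theorem 3.** $Q$ is a generalized Q-function in the sense of [AB]. For $\lambda\in\rho(H_0)\cap\rho(H_1)$,
$$(H_0-\lambda)^{-1}-(H_1-\lambda)^{-1}=\Gamma(\lambda)Q(\lambda)^{-1}\Gamma(\bar\lambda)^*.\tag{2}$$
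If $M(r)=O(r^{-d})$ with $d>0$, and $m>d/2$ is an integer, then
$$\operatorname{tr}\big((H_0-\lambda)^{-m}-(H_1-\lambda)^{-m}\big)=\frac1{(m-1)!}\operatorname{tr}\frac{d^{m-1}}{d\lambda^{m-1}}\big(Q(\lambda)^{-1}Q'(\lambda)\big),\tag{3}$$
and both operators are trace class.

### 1.6. What is new

To my knowledge, the following are new:

- Theorem 1 for measurable coefficients or fractal boundaries;
- Theorem 2, already for $s=1$ and the Laplacian on a general Lipschitz domain;
- the validity of (3) without smoothness assumptions.

Formula (2) is standard form theory (compare [Po]) and is included for completeness. The differentiation argument leading to (3) is that of [BLL]. Our contribution there is the Schatten estimates it requires.

The proofs replace elliptic regularity by the finite propagation method of Cheeger–Gromov–Taylor [CGT]. The Weyl law comes from a blow-up argument and the method of moments, followed by an approximation step in the style of Birman and Solomyak.

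## 2. Estimates at one scale

We write $\|\cdot\|_p$ for Schatten quasi-norms. We use Hölder's inequality and the standard facts
$$N(t+t';X+Y)\le N(t;X)+N(t';Y),\qquad N(t;X)\le t^{-p}\|X\|_p^p,$$
$$\|X+Y\|_p^p\le\|X\|_p^p+\|Y\|_p^p\quad(0<p\le1).$$
The first is Ky Fan's inequality. We also use the doubling property $M(r/2)\le CM(r)$.

Put $\delta=\operatorname{dist}(\cdot,\Sigma)$ and $\kappa=\sqrt\Lambda\ge1$. Fix two real even functions:

- $\chi\in C_c^\infty(-1,1)$, with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$;
- a Schwartz function $\psi$ with $\psi(0)=1$, $\hat\psi\ge0$ and $\operatorname{supp}\hat\psi\subset(-1/\kappa,1/\kappa)$.

Then $\psi\ge\cos1>\frac12$ on $[-1,1]$.

For an even Schwartz function $\varphi$, set
$$D(\varphi,r)=\varphi(r\sqrt{H_1})-\varphi(r\sqrt{H_0}),$$
and recall that
$$\varphi(r\sqrt{H_i})=\frac1{2\pi}\int\hat\varphi(t)\cos(tr\sqrt{H_i})\,dt.\tag{4}$$

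**Lemma 4.** The following statements hold, also when $q=0$.

(i) If $f$ vanishes outside a closed set $F$, then $\cos(t\sqrt{H_i})f$ vanishes where $\operatorname{dist}(\cdot,F)>\kappa|t|$.

(ii) If $f$ vanishes on $\{\delta<R\}$, then $\cos(t\sqrt{H_1})f=\cos(t\sqrt{H_0})f$ for $\kappa|t|<R$.

*Proof.* For bounded real Lipschitz $\theta$, multiplication by $e^{2\theta}$ preserves $V_i$, and
$$\operatorname{Re}\mathfrak a[u,e^{2\theta}u]\ge-\Lambda\|\nabla\theta\|_\infty^2\|e^\theta u\|^2.$$
Apply Gronwall's inequality, take for $\theta$ a multiple of a truncated distance function, and optimize. This gives
$$\|1_Ee^{-tH_i}1_F\|\le \exp\big(-\operatorname{dist}(E,F)^2/(4\Lambda t)\big).$$
For nonnegative selfadjoint operators, this Davies–Gaffney estimate is equivalent to (i) [CS, Theorem 3.4].

For (ii), by density we may take $f\in C_c^\infty(U\cap\{\delta>R'\})$, with $R'<R$ close to $R$. For $\kappa|t|<R'$, the function $u(t)=\cos(t\sqrt{H_1})f\in V_1$ vanishes near $\Sigma$, so it lies in $V_0$. Hence
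$$\frac{d^2}{dt^2}(u,v)=-\mathfrak a[u,v]=-(u,H_0v),\qquad v\in\operatorname{dom}H_0.$$
Also $u(0)=f$ and $u'(0)=0$. Projecting onto bounded spectral intervals of $H_0$ gives $u(t)=\cos(t\sqrt{H_0})f$. ∎

**Lemma 5.** For every $p>0$ and every even Schwartz function $\varphi$,
$$\|1_{B(x,r)}\varphi(r\sqrt{H_i})\|_p\le C,\qquad x\in\mathbb R^n,\ 0<r\le1.\tag{5}$$
The constant is uniform for $\varphi$ in bounded subsets of the Schwartz space. Moreover, for $E\subset U$ of finite measure, $u\in H^1(U)$ and $0<\rho\le1$,
$$\|1_Eu\|\le C|E|^{1/2}\rho^{-n/2}\|u\|+\rho\|\nabla u\|.\tag{6}$$

*Proof.* Let $\Delta$ be the Laplacian with form domain $H^1(U)$. By (N) and Nash's theorem [Da, Theorem 2.4.6], $\|e^{t\Delta}\|_{L^2\to L^\infty}\le Ct^{-n/4}$ for $t\le1$. Therefore $P_\rho=1_{[0,\rho^{-2}]}(-\Delta)$ satisfies
$$\|1_EP_\rho\|_2^2\le C|E|\rho^{-n}.$$
Together with $\|(I-P_\rho)u\|\le\rho\|\nabla u\|$, this proves (6).

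Let $B$ be a ball of radius $Kr$. The operator $1_BP_{2^{-j}r}$ is a contraction with squared Hilbert–Schmidt norm at most $C_K2^{jn}$. So its $\mathfrak S_{2n}$ norm is at most $C_K2^{j/2}$. Decomposing the spectrum dyadically gives
$$\|1_B(I-r^2\Delta)^{-1/2}\|_{2n}\le C_K\sum_{j\ge0}2^{-j/2}.$$
By ellipticity, $(I-r^2\Delta)^{1/2}(I+r^2H_i)^{-1/2}$ is bounded uniformly in $r$. Thus $\Psi=\psi(r\sqrt{H_i})$ satisfies $\|1_B\Psi\|_{2n}\le C_K$.

By Lemma 4(i) and (4), $\Psi$ enlarges supports by at most $r$. Hence
$$1_{B(x,r)}\Psi^m=(1_{B(x,r)}\Psi)(1_{B(x,2r)}\Psi)\cdots(1_{B(x,mr)}\Psi).$$
This product is bounded in $\mathfrak S_{2n/m}$, uniformly in $x$ and $r$. Put $E_r=1_{[0,r^{-2}]}(H_i)$. Since $m$ is arbitrary and $\psi\ge\frac12$ on $[-1,1]$, we obtain $\|1_{B(x,r)}E_r\|_p\le C_p$ for every $p>0$.

Covering $B(x,r)$ by $C2^{jn}$ balls of radius $2^{-j}r$ now gives
$$\|1_{B(x,r)}E_{2^{-j}r}\|_p^p\le C2^{jn}\qquad(p\le1).$$
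A dyadic decomposition of the spectrum and the rapid decay of $\varphi$ yield (5). ∎

For $f\in L^2(U)$ we have $G_1f\in\mathcal G$, and $\mathfrak a[G_1f,g]=(f,g)$ for $g\in\mathcal G$. Thus
$$G_1=\Gamma\Gamma^*.\tag{7}$$
Let $\Pi$ be the orthogonal projection onto the $L^2$-closure of $\mathcal G$. Then $\ker\Pi=\ker\Gamma^*=\ker G_1$.

**Lemma 6.** Let $\varphi$ be an even Schwartz function, $0<p\le1$ and $0<r\le1$. For integers $L\ge0$, the operator $X=D(\varphi,r)$ satisfies
$$\|X1_{\{\delta\ge Lr\}}\|_p^p\le C(1+L)^{-1}M(r).\tag{8}$$
The constant is uniform for $\varphi$ in bounded subsets of the Schwartz space. If $\varphi$ vanishes near $0$, then (8) also holds for $X=\Pi\varphi(r\sqrt{H_0})$.

*Proof.* We first show that, for every $b>0$,
$$\|X1_{\{\delta\ge kr\}}\|\le C_b(1+k)^{-b},\qquad k=0,1,2,\dots\tag{9}$$
For $D(\varphi,r)$ this follows from (4) and Lemma 4(ii).

For the second operator, write $\varphi(\tau)=\tau^2\zeta(\tau)$. For $k\ge1$ define $\zeta_k$ by $\hat\zeta_k(t)=\hat\zeta(t)\chi(2\kappa t/k)$. Let $f$ vanish on $\{\delta<kr\}$. Apply Lemma 4(ii) and (4) to $\zeta_k$ and to $\tau^2\zeta_k$. It follows that $w=\zeta_k(r\sqrt{H_0})f$ lies in both operator domains and that $H_0w=H_1w$.

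Hence $G_1H_0w=0$, that is, $\Pi H_0w=0$. The left side of (9) is therefore at most $\sup_\tau|\tau^2(\zeta-\zeta_k)(\tau)|$, which decays faster than any power of $k$. This proves (9).

The layer $Z_k=\{kr\le\delta<(k+1)r\}$ is covered by $C(1+k)^nM(r)$ balls of radius $r$. By (5) and (9),
$$\|X1_{Z_k}\|_p^p\le\|X1_{Z_k}\|^{p/2}\,\|X1_{Z_k}\|_{p/2}^{p/2}\le C(1+k)^{n-bp/2}M(r).$$
Take $b$ large and sum over $k\ge L$. ∎

## 3. Proof of Theorem 1

### 3.1. The upper bound

We prove (a) more generally for $f(H_1)-f(H_0)$, where
$$|f^{(k)}(y)|\le C_ky^{-s-k}\qquad(y>0,\ k\ge0).\tag{10}$$
The functions
$$\varphi_r(\tau)=r^{-2s}f(\tau^2/r^2)\big(\chi(\tau)-\chi(2\tau)\big)$$
form a bounded set in the Schwartz space. Put $r_j=2^jh$. For $\tau\ne0$ we have $\chi(h\tau)=\sum_{j\ge0}(\chi(r_j\tau)-\chi(2r_j\tau))$. Since $H_i\ge1$, this gives
$$f(H_1)-f(H_0)=\sum_{j\ge0,\ r_j<1}r_j^{2s}D(\varphi_{r_j},r_j)+Y,\qquad\|Y\|\le C_0h^{2s}.$$
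By Lemma 6 with $L=0$,
$$N\big((C_0+1)h^{2s};f(H_1)-f(H_0)\big)\le C\sum_{j\ge0,\ r_j<1}2^{2spj}M(2^jh).$$
Choose $p\le1$ with $2sp<\varepsilon$. Replacing $h$ by a fixed multiple and using doubling proves (a).

The same argument, with the second operator of Lemma 6, gives
$$M(r)=O(r^{-d}),\ d>0\quad\Longrightarrow\quad s_k(\Pi H_0^{-s})=O(k^{-2s/d}).\tag{11}$$

### 3.2. Two geometric facts

First, (N) implies the familiar measure density bound
$$|U\cap B(x,r)|\ge cr^n,\qquad x\in\overline U,\ r\le1.\tag{12}$$
To see this, let $x\in U$ and $\theta(r)=r^{-n}|U\cap B(x,r)|$. Apply (N) to $u(y)=(1-|y-x|/r)_+$, estimating $\|u\|_{L^1}$ by Cauchy–Schwarz. This gives $\theta(r/2)\le C\theta(r)^{1+2/n}$. If $\theta(r)$ were below a fixed small constant, then $\theta(2^{-j}r)\to0$, which is impossible at an interior point. Continuity in $x$ gives (12) on $\overline U$.

Second, (P) implies that for some $\alpha>0$,
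$$M(r)\le C(h/r)^\alpha M(h),\qquad0<h\le r\le1.\tag{13}$$
Suppose that $x\in\Sigma$, $r\le r_0$, $\epsilon<\frac14$, and $\Sigma$ misses the annulus $\{\epsilon r\le|y-x|\le r\}$. By approximation, (P) applies to the radial function that is $0$ on $B(x,\epsilon r)$, is $1$ outside $B(x,r/2)$, and is logarithmic in between. This gives $c\le C/\log(1/(2\epsilon))$.

So for a fixed small $\epsilon$, every such annulus meets $\Sigma$. From any $3r$-separated subset of $\Sigma$ we then obtain an $\epsilon r$-separated subset with twice as many points. Packing and covering numbers are comparable, so iteration gives (13).

Part (a) and (13) give the upper bound in (b).

### 3.3. The lower bound

Let $H_i'$ be the operators with $q=0$, and put $R_i=(I+h^2H_i')^{-1}$. We first prove that, for small $h$,
$$N(4c_0;R_1-R_0)\ge cM(h)\tag{14}$$
with constants $c_0,c>0$.

Choose at least $cM(h)$ points $x_j\in\Sigma$ that are $8h$-separated. Choose $\eta_j\in C_c^\infty(B(x_j,4h))$ with $0\le\eta_j\le1$ and $\eta_j=1$ on $B(x_j,3h)$. For complex numbers $z_j$ put
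$$u=\sum_jz_j\eta_j|_U,\qquad w=\psi\big(h\sqrt{H_1'}\big)u,\qquad f=(I+h^2H_1')w.$$
Then $\|f\|^2\le Ch^n\sum|z_j|^2$.

We claim that $w=z_j$ on $B_j=U\cap B(x_j,h)$. Let $g\in C_c^\infty(B_j)$ and $\kappa|t|\le h$. The function $\cos(t\sqrt{H_1'})g$ is supported where $\nabla u=0$. Hence $(\cos(t\sqrt{H_1'})g,u)$ has zero second derivative in $t$. Being even, it is constant. The claim follows from (4) and $\psi(0)=1$.

Put $v=R_0f\in V_0$. This is the orthogonal projection of $w=R_1f$ onto $V_0$ with respect to the form of $I+h^2H_1'$. Therefore
$$\begin{aligned}
((R_1-R_0)f,f)&=\|w-v\|^2+h^2\int_U\langle A\nabla(w-v),\nabla(w-v)\rangle\\
&\ge c\sum_j\int_{B_j}\big(|z_j-v|^2+h^2|\nabla v|^2\big)\\
&\ge c\sum_j\int_{B_j}\big(|z_j-v|^2+|v|^2\big)\ \ge\ ch^n\sum_j|z_j|^2.
\end{aligned}$$
Here we used (P) for the zero extension of $v$, and then (12). So the map $(z_j)\mapsto f$ is injective, and $((R_1-R_0)f,f)\ge c\|f\|^2$ on its range. The min–max principle gives (14).

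To pass to $G_s$, put $Y_i=(I+h^{2s}H_i^s)^{-1}$. Then
$$Y_1-Y_0=(I+h^{-2s}H_1^{-s})^{-1}\,h^{-2s}G_s\,(I+h^{-2s}H_0^{-s})^{-1},$$
so $N(t;Y_1-Y_0)\le N(th^{2s};G_s)$.

The quantity $(1+y)^{-1}$ is a continuous function of $(1+y^s)^{-1}\in[0,1]$. Also $\|R_i-(I+h^2H_i)^{-1}\|\le h^2\|q\|_\infty$. By Weierstrass' theorem there is a polynomial $F$, independent of $h$, with $\|R_i-F(Y_i)\|\le c_0$ for small $h$. Thus (14) gives
$$N(2c_0;F(Y_1)-F(Y_0))\ge cM(h).$$
The difference $F(Y_1)-F(Y_0)$ is a fixed finite linear combination of the operators $Y_1^a(Y_1-Y_0)Y_0^b$, and $\|Y_i\|\le1$. Ky Fan's inequality yields $N(c_1h^{2s};G_s)\ge c_1M(h)$ for some $c_1>0$. Doubling gives the stated lower bound.

The Schatten criterion follows from $\|X\|_p^p=p\int_0^\infty t^{p-1}N(t;X)\,dt$. ∎

## 4. Proof of Theorem 2

By (R) and a packing argument, $M(r)\le Cr^{1-n}$ for $r\le1$. The resolvents of $H_i(x,\xi)$ depend norm-continuously on $(A_\pm,\nu,\xi)$, so the integrands below are measurable.

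### 4.1. Blow-up at a boundary point

Fix a point $x$ of the reduced boundary at which (T) holds. Let $\Omega_h,U_h,\Sigma_h$ be the images of $\Omega,U,\Sigma$ under $y\mapsto z=(y-x)/h$. Put $\sigma_h=\mathcal H^{n-1}|_{\Sigma_h}$.

By (R) and De Giorgi's theorem [AFP, Theorem 3.59], $\sigma$ is the perimeter measure of $\Omega$, and as $h\to0$,
$$1_{\Omega_h}\to1_{\{z\cdot\nu>0\}}\ \text{ in }L^1_{\rm loc},\qquad\sigma_h\to\mathcal H^{n-1}|_{\nu^\perp}\ \text{ vaguely}.\tag{15}$$

A compact set disjoint from $\nu^\perp$ misses $\Sigma_h$ for small $h$. Otherwise the lower bound in (R) would put a fixed amount of $\sigma_h$-mass in a compact set away from $\nu^\perp$. Applying this to convex bodies, and using connectedness and (15), we obtain:

**(G)** Every compact subset of $\{z\cdot\nu>0\}$ eventually lies in $\Omega_h$. Every compact subset of $\{z\cdot\nu<0\}$ eventually misses $\overline{\Omega_h}$.

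By (15), every open ball meeting $\nu^\perp$ eventually meets $\Sigma_h$. Hence also $\operatorname{dist}(z,\Sigma_h)\to|z\cdot\nu|$ for every $z$.

Let $H_i^h$ be the unitary image of $h^2H_i$ in $L^2(U_h)$. Its coefficients are $A^h(z)=A(x+hz)$ and $h^2q(x+hz)$.

Let $U_0=\{z:z\cdot\nu\in J\}$. Let $H_i^0$ be the operators with matrix $A^0=A_{\operatorname{sgn}(z\cdot\nu)}(x)$ and no potential. Their form domains are $H^1(U_0)$ for $i=1$ and $H^1_0(U_0\setminus\nu^\perp)$ for $i=0$.

We extend functions, gradients, coefficient matrices and bounded operators by zero to $\mathbb R^n$. By (T) and (15), $A^h\to A^0$ boundedly and locally in measure.

**Lemma 7.** For every even Schwartz function $\varphi$, $\varphi(\sqrt{H_i^h})\to\varphi(\sqrt{H_i^0})$ strongly. After multiplication on the left by the indicator of any ball $B$, the convergence holds in $\mathfrak S_2$.

*Proof.* Put $R^h=(I+H_i^h)^{-1}$. Take a sequence $h\to0$ and $f_h\rightharpoonup f$ in $L^2(\mathbb R^n)$. The functions $u_h=R^hf_h$ are bounded in $H^1(U_h)$. Along a subsequence, $u_h$ and $\nabla u_h$ converge weakly in $L^2(\mathbb R^n)$. By (G), the limits are the zero extensions of some $u\in H^1(U_0)$ and of $\nabla u$.

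If $i=0$, the functions $1_{\Omega_h}u_h$ are bounded in $H^1(\mathbb R^n)$. So their limit $1_{\{z\cdot\nu>0\}}u$ lies in $H^1(\mathbb R^n)$, and $u$ has zero trace on $\nu^\perp$. For both values of $i$, therefore, $u$ lies in the form domain of $H_i^0$.

Test the equation for $u_h$ with $v\in C_c^\infty(\mathbb R^n)$ if $i=1$, and with $v\in C_c^\infty(U_0\setminus\nu^\perp)$ if $i=0$. These functions are admissible for small $h$ and are dense in the limiting form domain. Since $A^h\nabla v\to A^0\nabla v$ and $1_{U_h}v\to1_{U_0}v$ in $L^2$, we obtain $u=R^0f$. In particular the whole sequence converges weakly.

The convergence is strong in $L^2(B)$. Away from $\nu^\perp$ this follows from (G) and Rellich's theorem. On $E=B\cap\{|z\cdot\nu|<\epsilon\}$, the rescaled inequality (6) gives
$$\|1_Eu_h\|\le C(|E|^{1/2}\rho^{-n/2}+\rho).$$
This is uniformly small if we choose first $\rho$ and then $\epsilon$ small.

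Thus $1_BR^hf_h\to1_BR^0f$ whenever $f_h\rightharpoonup f$. Since $1_BR^0$ is compact, it follows that $\|1_B(R^h-R^0)\|\to0$.

Now let $f_h=f$. We have $(A^h)^{1/2}\nabla u_h\rightharpoonup(A^0)^{1/2}\nabla u$, so the energy identity gives
$$\limsup\|u_h\|^2\le(f,u)-\int\langle A^0\nabla u,\nabla u\rangle=\|u\|^2.$$
Hence $R^h\to R^0$ strongly.

Finally, $\varphi(\sqrt{H_i^h})=R^hF(R^h)$ for a fixed $F\in C[0,1]$. The operators $F(R^h)$ and their adjoints converge strongly. This gives the strong convergence, and also norm convergence after multiplication by $1_B$. By (5) the localized operators are bounded in $\mathfrak S_1$, so they converge in $\mathfrak S_2$. ∎

### 4.2. The singular value distribution at one scale

Put $D_\varphi(x,\xi)=\varphi(\sqrt{H_1(x,\xi)})-\varphi(\sqrt{H_0(x,\xi)})$.

**Proposition 8.** Let $\varphi$ be a real even Schwartz function. For all but countably many $t>0$,
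$$h^{n-1}N(t;D(\varphi,h))\to\int N(t;D_\varphi(x,\xi))\,d\mu.\tag{16}$$
Moreover, $\int\|D_\varphi(x,\xi)\|_p^p\,d\mu<\infty$ for $0<p\le1$.

*Proof.* Write $D=D(\varphi,h)$. We show that for every integer $m\ge1$,
$$h^{n-1}\|D^m\|_2^2\to\int\|D_\varphi(x,\xi)^m\|_2^2\,d\mu<\infty.\tag{17}$$

Fix an integer $L\ge1$. Choose $\eta\in C_c(B(0,L+2))$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,L+1)$. For $x\in\Sigma$ define
$$b_{h,x}(y)=\frac{\eta((y-x)/h)}{h^{1-n}\int\eta((y-x')/h)\,d\sigma(x')}\quad\text{if }\delta(y)<Lh,$$
and $b_{h,x}(y)=0$ otherwise. By (R), the denominator is bounded below. Hence
$$0\le b_{h,x}\le C1_{B(x,(L+2)h)},\qquad\int b_{h,x}\,d\sigma(x)=h^{n-1}1_{\{\delta<Lh\}}.$$
Tonelli's theorem gives
$$h^{n-1}\|1_{\{\delta<Lh\}}D^m\|_2^2=\int_\Sigma\|b_{h,x}^{1/2}D^m\|_2^2\,d\sigma(x).\tag{18}$$
By (5), the integrand is bounded uniformly in $h$ and $x$.

Let $x$ be as in §4.1. For almost every $z$,
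$$b_{h,x}(x+hz)\to b(z)=1_{\{|z\cdot\nu|<L\}}\frac{\eta(z)}{\int_{\nu^\perp}\eta(z-z')\,dz'}.$$
By Lemma 7, the integrand in (18) tends to $\|b^{1/2}(D^0)^m\|_2^2$, where $D^0=\varphi(\sqrt{H_1^0})-\varphi(\sqrt{H_0^0})$. Indeed, after rescaling, the first factor $D$ localized to $B(0,L+2)$ converges in $\mathfrak S_2$. All the other factors are selfadjoint, uniformly bounded and strongly convergent.

The Fourier transform along $\nu^\perp$ turns $D^0$ into the direct integral of the operators $D_\varphi(x,\xi)$. Each $D_\varphi(x,\xi)^m$ maps $L^2(J)$ boundedly into $H^1(J)\subset L^\infty(J)$, so it has an integral kernel $k(\xi;t,t')$. After composition with the inverse Fourier transform, $b^{1/2}(D^0)^m$ has kernel
$$(2\pi)^{(1-n)/2}\,b(z'+t\nu)^{1/2}e^{iz'\cdot\xi}k(\xi;t,t').$$
Since $\int_{\nu^\perp}b(z'+t\nu)\,dz'=1_{\{|t|<L\}}$, we get
$$\|b^{1/2}(D^0)^m\|_2^2=(2\pi)^{1-n}\int_{\nu^\perp}\|1_{\{|t|<L\}}D_\varphi(x,\xi)^m\|_2^2\,d\xi.$$
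Dominated convergence now gives the limit of (18). By Lemma 6, the left side of (17) is bounded, and
$$h^{n-1}\|1_{\{\delta\ge Lh\}}D^m\|_2^2\le Ch^{n-1}\|D1_{\{\delta\ge Lh\}}\|_1\le C/L.$$
Letting $L\to\infty$ and using monotone convergence proves (17).

Consider the finite measures that place mass $h^{n-1}s_k(D)^2$ at each point $s_k(D)^2$. They are supported in a fixed compact interval. By (17), all their moments converge to those of the corresponding $\mu$-integrated measure for $D_\varphi(x,\xi)$. So they converge weakly. Testing against $y^{-1}1_{\{y>t^2\}}$ gives (16) whenever $t^2$ is not an atom of the limit.

Finally, (16), Fatou's lemma and Lemma 6 give
$$\int\|D_\varphi(x,\xi)\|_p^p\,d\mu\le\liminf_{h\to0} h^{n-1}\|D(\varphi,h)\|_p^p<\infty.\qquad∎$$

### 4.3. Summing the scales

For $a>0$, dilation in $t$ shows that the pair $H_i(x,a\xi)$, $i=0,1$, is unitarily equivalent to the pair $a^2H_i(x,\xi)$. Hence
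$$\mathcal N(t):=\int N(t;G_s(x,\xi))\,d\mu=t^{-(n-1)/(2s)}W_s.\tag{19}$$
Since $G_s(x,\xi)\ne0$, the same homogeneity gives $W_s>0$.

Fix $p\le1$ with $2sp<n-1$. For $K>1$ put
$$\varphi(\tau)=|\tau|^{-2s}\big(\chi(\tau)-\chi(2\tau)\big),\qquad\Phi_K(\tau)=|\tau|^{-2s}\big(\chi(\tau/K)-\chi(K\tau)\big).$$
For $\tau>0$,
$$\tau^{-2s}=\Phi_K(\tau)+\sum_{j\ge0}(2^jK)^{2s}\varphi(2^jK\tau)+\tau^{-2s}\big(1-\chi(\tau/K)\big).$$
Substituting $h\sqrt{H_i}$ or $\sqrt{H_i(x,\xi)}$, and subtracting, gives the corresponding decompositions
$$h^{-2s}G_s=D(\Phi_K,h)+X_h+Y_h,\qquad G_s(x,\xi)=D_{\Phi_K}(x,\xi)+X(x,\xi)+Y(x,\xi).$$
Both $Y$-terms have norm at most $CK^{-2s}$. Furthermore,
$$h^{n-1}\|X_h\|_p^p+\int\|X(x,\xi)\|_p^p\,d\mu\le C\sum_{j\ge0}(2^jK)^{2sp-n+1}\le CK^{2sp-n+1}.$$
For $X_h$ this follows from Lemma 6, because the terms with $2^jKh\ge1$ vanish. For $X(x,\xi)$ it follows from dilation and the last assertion of Proposition 8.

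Fix a small $\epsilon>0$. For $K$ large, uniformly in $h$,
$$h^{n-1}N(2\epsilon;X_h+Y_h)\le\epsilon,\qquad\int N(2\epsilon;X+Y)\,d\mu\le\epsilon.$$
The second inequality, Ky Fan's inequality and Proposition 8 show that $W_s<\infty$.

Now apply Ky Fan's inequality to both decompositions. Use (16) for $\Phi_K$ at nonexceptional points of $(1-3\epsilon,1-2\epsilon)$ and $(1+2\epsilon,1+3\epsilon)$. This yields
$$\mathcal N(1+5\epsilon)-2\epsilon\le\liminf_{h\to0}h^{n-1}N(h^{2s};G_s)\le\limsup_{h\to0}h^{n-1}N(h^{2s};G_s)\le\mathcal N(1-5\epsilon)+2\epsilon.$$
Let $\epsilon\to0$ and use (19). We obtain $h^{n-1}N(h^{2s};G_s)\to W_s$, which is equivalent to the asserted asymptotics.

### 4.4. The constant for $s=1$

As in (7), $G_1(x,\xi)$ has rank one. Let $w$ be the decaying solution on $J\setminus\{0\}$ with $w(0)=1$. The nonzero eigenvalue is $\|w\|^2$ divided by the value of the form at $w$. Put
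$$\alpha_\pm=\langle A_\pm\nu,\nu\rangle,\qquad\beta_\pm+i\gamma_\pm=\langle A_\pm\xi,\nu\rangle,\qquad\rho_\pm=\alpha_\pm^{-1}\big(\alpha_\pm\langle A_\pm\xi,\xi\rangle-\beta_\pm^2\big)^{1/2},$$
with $\beta_\pm,\gamma_\pm$ real. Then $w(t)=\exp(-\rho_\pm|t|-i\beta_\pm t/\alpha_\pm)$ for $\pm t>0$. Direct integration gives the eigenvalue
$$g(x,\xi)=\frac{\sum_\pm(2\rho_\pm)^{-1}}{\sum_\pm(\alpha_\pm\rho_\pm\pm\gamma_\pm)},$$
and $W_1=\mu\{g>1\}$.

Under the assumptions of (1), $1/(2g)=\langle A_+\xi,\xi\rangle-\beta_+^2/\alpha_+$. This quadratic form on $\nu^\perp$ is a Schur complement of $A_+$, with determinant $\det A_+/\alpha_+$. Computing the volume of the ellipsoid $\{\xi:g>1\}$ gives (1). Theorem 2 is proved. ∎

### 4.5. Condition (T) cannot be dropped

The proof above works along any sequence $h\to0$ along which the coefficient limits in §4.1 exist for almost every $x$.

Let $\Omega$ be a ball and $\epsilon_k=e^{-k^2}$. On $\{\epsilon_{k+1}\le\delta<\epsilon_k\}$ set $A=I$ for even $k$ and $A=2I$ for odd $k$. Set $A=I$ elsewhere. Along $h_k=(\epsilon_k\epsilon_{k+1})^{1/2}$, the rescaled coefficients tend to $I$ for even $k$ and to $2I$ for odd $k$. Thus $h^{n-1}N(h^{2s};G_s)$ has two positive subsequential limits whose ratio is $2^{(n-1)/2}$.

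### 4.6. Other spectral parameters

Let $\lambda\in\rho(H_0)\cap\rho(H_1)$. On the two spectra, $(y-\lambda)^{-m}$ agrees with a function satisfying (10) for $s=m$. So Theorem 1(a) holds for $(H_1-\lambda)^{-m}-(H_0-\lambda)^{-m}$.

Likewise, $(y-\lambda)^{-m}-y^{-m}$ agrees there with a function satisfying (10) for $s=m+1$. Let
$$E=(H_1-\lambda)^{-m}-(H_0-\lambda)^{-m}-G_m.$$
For fixed $\epsilon>0$, apply §3.1 at the scale $h'=(\epsilon h^{2m})^{1/(2m+2)}$, and note that $h'/h\to\infty$. Under (P), (13) gives $N(\epsilon h^{2m};E)=o(M(h))$. Under (R), we get $N(\epsilon h^{2m};E)=o(h^{1-n})$. Ky Fan's inequality then transfers Theorems 1(b) and 2.

## 5. Proof of Theorem 3

**The Q-function.** Let $S$ be the restriction of $H_0$ to $H_0^{-1}(\ker\Gamma^*)$. It is closed and symmetric. By (7), its domain consists of the $w\in\operatorname{dom}H_0\cap\operatorname{dom}H_1$ with $H_0w=H_1w$.

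If $f$ vanishes near $\Sigma$, Lemma 4(ii) shows that $\psi(r\sqrt{H_0})f\in\operatorname{dom}S$ for small $r$. These vectors tend to $f$ as $r\to0$, so $S$ is densely defined.

We have $\operatorname{dom}S^*=\operatorname{dom}H_0\dotplus\ker S^*$, and $\ker S^*$ is the $L^2$-closure of $\mathcal G$. Hence the restriction $T$ of $S^*$ to $\operatorname{dom}H_0\dotplus\mathcal G$ satisfies $\overline T=S^*$. The operator $\Gamma$ is a bounded bijection of $\mathcal G$ onto $\ker T$.

Since $\Gamma(\lambda)=H_0(H_0-\lambda)^{-1}\Gamma$, the resolvent identity gives
$$Q(\lambda)-Q(z)^*=(\lambda-\bar z)\Gamma(z)^*\Gamma(\lambda).$$
This is the defining identity of a generalized Q-function of $\{S,H_0,T\}$ [AB, Definition 2.2]. It also gives $Q'(\lambda)=\Gamma(\bar\lambda)^*\Gamma(\lambda)$.

**Krein's formula.** Put $K=I-\lambda H_0^{-1}$. By (7),
$$I-\lambda H_1^{-1}=K-\lambda\Gamma\Gamma^*,\qquad-Q(\lambda)=I-\lambda\Gamma^*K^{-1}\Gamma.$$
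Thus $Q(\lambda)$ is boundedly invertible for $\lambda\in\rho(H_0)\cap\rho(H_1)$, and
$$(K-\lambda\Gamma\Gamma^*)^{-1}=K^{-1}-\lambda K^{-1}\Gamma Q(\lambda)^{-1}\Gamma^*K^{-1}.$$
Since $(I-\lambda H_i^{-1})^{-1}=I+\lambda(H_i-\lambda)^{-1}$, this is (2) for $\lambda\ne0$. For $\lambda=0$, (2) is (7).

**The trace formula.** Say that a bounded operator $X$ has *order* $a\ge0$ if $s_k(X)=O(k^{-a/d})$, with no condition when $a=0$. Orders add under products.

By (7) and Theorem 1(a), $\Gamma$ has order $1$. By (11), $H_0^{-j}\Gamma=(H_0^{-j}\Pi)\Gamma$ has order $2j+1$. Therefore
$$\Gamma^{(j)}(\lambda)=j!\,H_0(H_0-\lambda)^{-j-1}\Gamma$$
has order $2j+1$. So does the $j$-th derivative of $\Gamma_\sharp(\lambda)=\Gamma(\bar\lambda)^*$.

From $Q'(\lambda)=\Gamma_\sharp(\lambda)\Gamma(\lambda)$ we see that $Q^{(j)}$ has order $2j$. By induction from $(Q^{-1})'=-Q^{-1}Q'Q^{-1}$, so does $(Q^{-1})^{(j)}$.

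Differentiating (2) $m-1$ times in operator norm gives
$$(H_0-\lambda)^{-m}-(H_1-\lambda)^{-m}=\sum_{a+b+c=m-1}\frac{\Gamma^{(a)}(\lambda)\,(Q^{-1})^{(b)}(\lambda)\,\Gamma_\sharp^{(c)}(\lambda)}{a!\,b!\,c!}.$$
Each summand has order $2m>d$, and so does the product obtained by moving its first factor to the end. Both are therefore trace class, and their traces agree. By Leibniz' rule, the permuted products sum to
$$\frac1{(m-1)!}\frac{d^{m-1}}{d\lambda^{m-1}}\big(Q(\lambda)^{-1}Q'(\lambda)\big).$$
This proves (3). ∎
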